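# OPTIMALITY OF HYSTERETIC POLICIES FOR THE M/G/1 QUEUE WITH SEVERAL SPEEDS AND SWITCHING COSTS

Claude

*Autonomous unpublished manuscript*

We study an M/G/1 queue whose server can run at finitely many speeds and pays a fixed cost for each change of speed. Hysteretic policies have been analyzed for this model since the 1970s, but their optimality among all policies has remained open. We prove it for general job sizes, for any number of speeds with convex running costs, and for both the average and the discounted criteria. For the average criterion, the holding cost need not be convex. The proof decouples the nonlocal system of variational inequalities into one-regime equations. The solution is quasi-explicit: each marginal cost is a minimum of solutions to Volterra equations. For two regimes, we also treat reduced idle costs, and the model in which the queue length is observed and the two service time distributions are unrelated.

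**1. Introduction.** Control problems with a fixed cost for changing the operating mode arise both in investment theory and in queueing theory. In queueing, the basic example is the choice of a service speed. When changes are free, the optimal speed increases with congestion; see Doshi [5] and Stidham and Weber [16]. When they are costly, one expects a *hysteretic* policy, as proposed by Yadin and Naor [20]: the server accelerates at one level and slows down only at a lower one. For the M/M/1 queue, optimality results of this form are due to Lu and Serfozo [12] and Kitaev and Serfozo [9]. For Brownian models, we refer to Rath [15], Chernoff and Petkau [4] and, for several drifts, Vande Vate [19]. The M/G/1 queue whose server is either on or off is also understood; see Feinberg and Kella [7].

This paper deals with the M/G/1 queue with several positive speeds. In a report of 1975, Tijms [17] computed the average cost of the two-level policy for the workload with two speeds and fixed switching costs. Extensions were given by Tijms and van der Duyn Schouten [18] and Bekker [2]. The version in which the queue length is observed was studied by Federgruen and Tijms [6] and Nobel and Tijms [14]. These works evaluate hysteretic policies or optimize within that class. To our knowledge, it has not been proved, even for two speeds, that the class contains an overall optimal policy. The answer is not automatic. In a related production model with finite capacity, Azcue, Frostig and Muler [1] give examples where the two-level policy is not optimal.

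We answer the question positively. Theorem 5.1 covers any number of speeds, with convex running costs and with switching costs that add up along the ladder of speeds. Theorem 5.2 covers two speeds with separate idle costs, as in [17]. Theorem 5.3 covers the queue length model with batch arrivals and two service time distributions, ordered only by their means. Switching is instantaneous throughout, and Remark 5.2 shows that the last result fails with switch-over times.

Our method comes from the work of Ly Vath, Pham and Villeneuve [13] on dividends with reversible investment. They decouple a switching system into one-regime problems. They also observe that the generators of two regimes differ by a first-order term, so that a bound on the derivative of one value function forces a switching region to be a half-line ([13], Proposition 4.2). In their model, that bound is supplied by the dividend constraint and the operators are local. Here the bound must be proved, the value functions need not be convex, and one arrival may cross several thresholds. The new ingredients are a monotonicity property of *truncated* marginal costs (Lemma 3.2) and a formula for gluing the one-regime solutions (Proposition 4.2). We also use two ideas from impulse control: a fixed cost is an area under a marginal cost curve, as in Harrison, Sellke and Taylor [8], and the marginal cost solves a renewal equation, as in Bensoussan, Liu and Sethi [3].

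Section 2 sets up the problem. Section 3 gives the variational inequalities and general properties of their operators. In Section 4 we construct a family of candidates and find the shape of their switching regions. Section 5 selects the right candidate and states the main results. Two proofs are deferred to the appendices.

**2. Model formulation: a switching problem for the workload.** Work arrives according to a compound Poisson process $J$ with rate $\lambda>0$ and job size $Y>0$. We assume that $J$ is a Lévy process for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and we write
$$\nu(y)=\lambda\mathbb P[Y>y],\qquad \rho=\lambda\mathbb E[Y].$$
There are $N\ge2$ regimes, with speeds $0<c_1<\dots<c_N$.

A *policy* consists of stopping times $\tau_1\le\tau_2\le\cdots$ with $\tau_n\to\infty$ and, at each finite $\tau_n$, an $\mathcal F_{\tau_n}$-measurable move to a neighboring regime. Several moves may be made at the same time. If $I_t$ is the regime at time $t$, with $I_{0^-}=i$, the workload is
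$$X_t=x+J_t-\int_0^tc_{I_u}\mathbf 1_{X_u>0}\,du. \tag{2.1}$$

A move from $i$ to $i+1$ costs $g_i^+\ge0$, the reverse move costs $g_i^-\ge0$, and $g_i:=g_i^++g_i^->0$. Holding costs accrue at rate $h(X_t)\ge0$. Running costs in regime $i$ accrue at rate $r_i\ge0$ when $X_t>0$, and at rate $r_i^0\ge0$ when $X_t=0$. Let $C_T$ be the total cost on $[0,T]$, discounted at rate $\beta\ge0$. For $\beta>0$, the value functions are
$$v_i(x)=\inf\mathbb E[C_\infty].$$
For $\beta=0$, we minimize the average cost $\limsup_{T\to\infty}\mathbb E[C_T]/T$.

For $i<N$, set
$$\delta_i=c_{i+1}-c_i,\qquad \theta_i=\frac{r_{i+1}-r_i+\beta g_i^+}{\delta_i}.$$
Thus $\theta_i$ is the price of a unit of extra speed. The following assumptions hold throughout for the workload model.

- **(H1)** $0<\theta_1\le\dots\le\theta_{N-1}=:\theta$.
- **(H2)** The function $\tilde h(x)=h(x)-\beta\theta x$ is continuous, nondecreasing and unbounded.
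- **(H3)** For some $p\ge1$, $h(x)=O(x^p)$ and $\mathbb E[Y^{p+1}]<\infty$. If $\beta=0$, then $c_N>\rho$.

For $\beta=0$, (H1) says that the running cost is increasing and convex in the speed, which for $N=2$ just means $r_1<r_2$. The slower regimes may be unstable.

DEFINITION 2.1. Let $m_0=-\infty$ and $M_N=\infty$. For $1\le i<N$, let $m_i\in\{-\infty\}\cup[0,\infty)$ and $M_i\in[0,\infty)$ satisfy $\max(m_{i-1},m_i)<M_i$. The *hysteretic policy* with these thresholds moves from $i$ to $i+1$ as soon as $X\ge M_i$, and from $i$ to $i-1$ as soon as $X\le m_{i-1}$.

Such a policy moves up only at time zero and at arrival times, so it makes finitely many moves in bounded time.

**3. Dynamic programming and general properties of the operators.** Let $\mathcal E$ be the set of primitives $F$ on $[0,\infty)$ of càdlàg functions $F'$ that have finitely many jumps and are $O(x^p)$. For $F\in\mathcal E$, the function
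$$\mathcal JF(x)=\lambda\mathbb E[F(x+Y)-F(x)]=\int_x^\infty F'(u)\nu(u-x)\,du$$
is continuous. Put $\kappa_i=\sum_{j<i}g_j^+$. Given a constant $\gamma$, define
$$\mathcal R_iF=h+r_i+\beta\kappa_i-\gamma-\beta F+\mathcal JF-c_iF',$$
$$\mathcal B_iF=\mathcal R_iF(0)+c_iF'(0)+r_i^0-r_i .$$
Note that $\mathcal R_iF(x)$ depends only on the restriction of $F$ to $[x,\infty)$.

After adding $\kappa_i$ to the value in regime $i$, the dynamic programming system reads
$$\min[\mathcal R_iV_i,\ V_{i+1}-V_i,\ V_{i-1}+g_{i-1}-V_i]=0,\qquad 1\le i\le N. \tag{3.1}$$
Terms involving $V_0$ or $V_{N+1}$ are omitted, and $\mathcal B_iV_i$ replaces $\mathcal R_iV_i$ at $x=0$. The following verification result is proved in Appendix A.

PROPOSITION 3.1. *Let $V_1,\dots,V_N\in\mathcal E$ coincide for large $x$ with the benchmark $F_N$ of Section 4.1, and let $\gamma$ be the constant associated with it there.*

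(i) *Suppose that, for all $i$, we have $\mathcal R_iV_i\ge0$ on $(0,\infty)$, $\mathcal B_iV_i\ge0$ and $0\le V_{i+1}-V_i\le g_i$. Then every policy starting from $(x,i)$ costs at least $\gamma/\beta+V_i(x)-\kappa_i$ if $\beta>0$, and at least $\gamma$ if $\beta=0$.*

(ii) *Suppose that a policy stays in its regime only where the first term of (3.1) vanishes, moves up only where the second vanishes, and moves down only where the third vanishes. Then its cost is at most the quantity in* (i). *If $\beta=0$, a bounded number of moves at time zero may be disregarded.*

We shall use two identities. The first is the comparison of generators from [13]:
$$\mathcal R_iF=\mathcal R_{i+1}F+\delta_i(F'-\theta_i). \tag{3.2}$$
For the second, let $k=\beta+\nu$, which is bounded, nonnegative and nonincreasing. If $F=G$ for large $x$ and $d=F'-G'$, then
$$c_id(x)=\mathcal R_iG(x)-\mathcal R_iF(x)+\int_x^\infty d(u)k(u-x)\,du. \tag{3.3}$$

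LEMMA 3.1. *Let $c>0$, and let $q$ be bounded and measurable on a bounded interval $[0,b)$. The equation*
$$c\,d(x)=q(x)+\int_x^bd(u)k(u-x)\,du$$
*has a unique bounded solution, and $cd-q$ is continuous. The map $q\mapsto d$ is linear and continuous in $L^1(0,b)$. If $q\ge0$ on $[a,b)$, then $cd\ge q$ on $[a,b)$.*

PROOF. The integral operator is positive and uses only values to the right of $x$. Its $n$th power has norm at most $((\beta+\lambda)b)^n/n!$, both for the supremum norm and in $L^1$. It maps bounded functions to continuous ones. All the claims follow from the Neumann series. □

The next lemma takes the place of convexity.

LEMMA 3.2. *Let $F\in\mathcal E$, $M\in[0,\infty)$ and $\vartheta\le\theta$. Suppose that $\mathcal R_iF=0$ on $[0,M)$ and $F'\ge\vartheta$ on $[M,\infty)$. Then $\min(F',\vartheta)$ is nondecreasing.*

PROOF. Otherwise, there are $x_1<x_2$ and $\ell$ with $F'(x_2)<\ell<\min(F'(x_1),\vartheta)$. Put
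$$d=F'-\ell,\qquad a=\sup\{x:d(x)<0\}.$$
By right-continuity, $x_2<a\le M$, $d\ge0$ on $[a,\infty)$, and $d(a^-)\le0$. For $x<a$, subtracting the equations at $x$ and at $a^-$ gives
$$\begin{aligned}c_i\big(d(x)-d(a^-)\big)={}&\big[h(x)-h(a)+\beta\ell(a-x)\big]+\int_x^ad(u)k(u-x)\,du\\&+\int_a^\infty d(u)\big[\nu(u-x)-\nu(u-a)\big]du .\end{aligned}$$
The first bracket is nonpositive by (H2), since $\ell\le\theta$. The last integral is nonpositive because $\nu$ is nonincreasing. Hence
$$c_id(x)\le\int_x^ad(u)k(u-x)\,du,\qquad 0\le x<a.$$
Lemma 3.1, applied to $-d$, gives $d\le0$ on $[0,a)$. This contradicts $d(x_1)>0$. □

**4. Qualitative results on the switching regions.** We construct candidates depending on parameters $t_1,\dots,t_{N-1}\ge0$ and $s\in\mathbb R$. The results of this section hold for all values of these parameters.

4.1. *Benchmark: the fastest regime.* We solve $\mathcal R_NF=0$ by the classical Wiener–Hopf factorization (see [11]). Let $\Phi=0$ if $\beta=0$. Otherwise, let $\Phi$ be the positive root of
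$$c_N\Phi-\lambda\big(1-\mathbb E[e^{-\Phi Y}]\big)=\beta .$$
Set
$$\nu_\Phi(y)=\lambda\mathbb E\big[e^{-\Phi(Y-y)}\mathbf 1_{Y>y}\big],\qquad \mathcal K\psi(x)=\int_0^\infty\psi(x+y)\nu_\Phi(y)\,dy .$$
The number $\alpha=c_N-\int_0^\infty\nu_\Phi$ is positive, since it equals $c_N-\rho$ if $\beta=0$ and $\beta/\Phi$ otherwise. For $G\in\mathcal E$, we have $\mathcal K(G'+\Phi G)(x)=\lambda\mathbb E[G(x+Y)-e^{-\Phi Y}G(x)]$, and therefore
$$\beta G-\mathcal JG+c_NG'=(c_N-\mathcal K)(G'+\Phi G). \tag{4.1}$$

Let $Z$ be, with probability $(\alpha/c_N)(1-\alpha/c_N)^n$, a sum of $n\ge0$ independent variables with density proportional to $\nu_\Phi$. By (H3), $\mathbb E[Z^p]<\infty$. For continuous $\psi=O(x^p)$, the function
$$\mathcal U\psi(x)=\alpha^{-1}\mathbb E[\psi(x+Z)]$$
satisfies $(c_N-\mathcal K)\mathcal U\psi=\psi$. By (H2), $\phi=\mathcal U\tilde h$ is continuous, nondecreasing and unbounded. Define
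$$f_N(x)=\theta+e^{-\Phi x}\Big[s-\theta+\int_0^xe^{\Phi u}d\phi(u)\Big],\qquad F_N(x)=\int_0^xf_N(u)\,du. \tag{4.2}$$
Then $G(x)=F_N(x)-\theta x$ satisfies $G'+\Phi G=\phi-\phi(0)+s-\theta$. By (4.1), $\mathcal R_NF_N=0$ on $[0,\infty)$ for
$$\gamma=r_N+\beta\kappa_N+\theta(\rho-c_N)+\alpha\big(\phi(0)+\theta-s\big).$$
We use this value of $\gamma$ from now on.

The bracket in (4.2) is nondecreasing and unbounded. Hence $\min(f_N,\theta)$ is nondecreasing and eventually equal to $\theta$. Also, $f_N(0)=s$, the function $f_N$ increases with $s$, and Fubini's theorem gives
$$\int_0^\infty(f_N-\theta)\,dx=\infty. \tag{4.3}$$

4.2. *The upward switching regions.* We first ignore downward moves. For $i=N-1,\dots,1$, set
$$z_i=\inf\{x\ge0:f_{i+1}(x)\ge\theta_i\},\qquad M_i=\max(t_i,z_i),$$
and define $F_i$, with derivative $f_i$, by the one-regime problem
$$\mathcal R_iF_i=0\ \text{ on }[0,M_i),\qquad F_i=F_{i+1}\ \text{ on }[M_i,\infty). \tag{4.4}$$
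We write $\theta_N=\theta$ and $\sigma_i=\mathcal R_iF_{i+1}$.

PROPOSITION 4.1. *The numbers $z_i$ are finite and the functions $F_i\in\mathcal E$ are well defined. Moreover:*

(i) *For $i\le N$, $\min(f_i,\theta_i)$ is nondecreasing, $\mathcal R_iF_i\ge0$, and $f_i\ge\theta_i$ on $[M_i,\infty)$.*

(ii) *For $i<N$, we have $z_i\le M_{i+1}$, $\sigma_i<0$ on $[0,z_i)$, and $\sigma_i\ge0$ on $[z_i,\infty)$.*

(iii) *We have $z_1\le\dots\le z_{N-1}$, and $f_1\ge\dots\ge f_{i+1}$ on $[z_i,\infty)$.*

PROOF. Assertion (i) holds for $N$. Suppose it holds for $i+1$. Since $\theta_i\le\theta_{i+1}$, the number $z_i$ is finite, $z_i\le M_{i+1}$, and $f_{i+1}\ge\theta_i$ exactly on $[z_i,\infty)$. By (3.2),
$$\sigma_i=\mathcal R_{i+1}F_{i+1}+\delta_i(f_{i+1}-\theta_i). \tag{4.5}$$
The first term is nonnegative and vanishes on $[0,z_i)$. This proves (ii).

By (3.3), problem (4.4) says that $d_i=f_i-f_{i+1}$ vanishes on $[M_i,\infty)$ and solves the equation of Lemma 3.1 with $c=c_i$ and
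$$q_i=\sigma_i\mathbf 1_{[0,M_i)}=\sigma_i^+\mathbf 1_{[0,t_i)}-\sigma_i^-. \tag{4.6}$$
So $F_i\in\mathcal E$ is well defined. On $[M_i,\infty)$, we have $\mathcal R_iF_i=\sigma_i\ge0$ and $f_i=f_{i+1}\ge\theta_i$. Lemma 3.2 completes the proof of (i) for $i$.

Finally, $q_i\ge0$ on $[z_i,\infty)$, so $f_i\ge f_{i+1}\ge\theta_i$ there. For $i\ge2$, this and (H1) give $z_{i-1}\le z_i$. Assertion (iii) follows. □

4.3. *The downward switching regions.* We now restore downward moves. All the $F_i$ equal $F_N$ for large $x$. Define $V_i\in\mathcal E$ by
$$V_i'=w_i:=\min(f_1,\dots,f_i),\qquad V_i=F_N\ \text{ for large }x. \tag{4.7}$$
For $i<N$, put
$$A_i=\int_0^\infty(w_i-f_{i+1})^+dx,\qquad m_i=\sup\{x\ge0:w_i(x)<f_{i+1}(x)\},$$
with $\sup\emptyset=-\infty$. By right-continuity and Proposition 4.1(iii), either $m_i=-\infty$ or $0<m_i\le z_i$. The difference
$$V_{i+1}(x)-V_i(x)=\int_x^\infty(w_i-f_{i+1})^+du \tag{4.8}$$
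is nonincreasing and equals $A_i$ at zero. It vanishes on $[M_i,\infty)$, where $w_i\le f_i=f_{i+1}$.

PROPOSITION 4.2. *For all $i\le N$, we have $\mathcal R_iV_i\ge0$ on $[0,\infty)$, with equality where $m_{i-1}\le x<M_i$. If $i<N$ and $m_i>0$, then*
$$w_i\le f_{i+1}\ \text{ on }[0,m_i),\qquad w_i(0)<f_{i+1}(0),$$
*and consequently $V_{i+1}-V_i=A_i$ on $[0,m_i]$.*

PROOF. We argue by induction on $i$, adding the claim
$$\min(w_i,\theta_i)\text{ is nondecreasing, and }\mathcal R_iV_i\text{ is nonincreasing on }[0,M_i). \tag{4.9}$$
Since $V_1=F_1$, the assertions on $V_1$ follow from Proposition 4.1. Assume them for $V_i$. If $m_i=-\infty$, then $V_{i+1}=F_{i+1}$ and Proposition 4.1 applies again. So let $m=m_i>0$, and recall that $m\le z_i\le\min(M_i,M_{i+1})$.

*Step* 1. By right-continuity, $w_i\ge f_{i+1}$ on $[m,\infty)$. Hence there are points $x_n<m$ increasing to $m$ with $w_i(x_n)<f_{i+1}(x_n)<\theta_i$. By (4.9), $w_i$ is smaller than $\theta_i$ and nondecreasing on $[0,m)$.

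*Step* 2. Define $U\in\mathcal E$ by $U=F_{i+1}$ on $[m,\infty)$ and $U'=w_i$ on $[0,m)$. For $x<m$, identities (3.2) and (3.3) give
$$\mathcal R_{i+1}U(x)=\mathcal R_iV_i(x)+\delta_i\big(\theta_i-w_i(x)\big)-\int_m^\infty(w_i-f_{i+1})(u)\,k(u-x)\,du .$$
The first term is nonincreasing by (4.9), and the second by Step 1. The integral is nondecreasing in $x$, since $k$ is nonincreasing. Thus $\mathcal R_{i+1}U$ is nonincreasing on $[0,m)$.

*Step* 3. Let $d=f_{i+1}-w_i$ on $[0,m)$. Since $\mathcal R_{i+1}F_{i+1}=0$ there, (3.3) gives
$$c_{i+1}d(x)=\mathcal R_{i+1}U(x)+\int_x^md(u)k(u-x)\,du .$$
Taking $x=x_n\uparrow m$ shows that $\mathcal R_{i+1}U(m^-)\ge0$. By Step 2, $\mathcal R_{i+1}U\ge0$ on $[0,m)$, so $d\ge0$ by Lemma 3.1. Therefore $U'=w_{i+1}$ and $U=V_{i+1}$.

Since $d$ is not identically zero on $[0,m)$, neither is $\mathcal R_{i+1}U$. By monotonicity, $c_{i+1}d(0)\ge\mathcal R_{i+1}U(0)>0$.

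*Step* 4. On $[m,\infty)$ we have $\mathcal R_{i+1}V_{i+1}=\mathcal R_{i+1}F_{i+1}$, which is nonnegative and vanishes on $[m,M_{i+1})$. With Steps 2 and 3, this proves all the assertions on $\mathcal R_{i+1}V_{i+1}$. Finally, $w_{i+1}$ is nondecreasing and at most $f_{i+1}$ on $[0,m)$, and it equals $f_{i+1}$ on $[m,\infty)$. By Proposition 4.1(i), $\min(w_{i+1},\theta_{i+1})$ is nondecreasing. □

It remains to see how the areas $A_i$ depend on the parameters.

LEMMA 4.1. (i) *If $M_i=z_i$, and in particular if $t_i=0$, then $f_i\le f_{i+1}$ and $A_i=0$.*

(ii) *Let $s_-<s_+$. There is $b>0$ such that, on $[0,b]^{N-1}\times[s_-,s_+]$, all the $A_i$ and $\mathcal B_iF_i$ are continuous in $(t,s)$, and $A_i\ge g_i$ whenever $t_i=b$.*

PROOF. (i) In this case $q_i\le0$, so $d_i\le0$ by Lemma 3.1.

(ii) Let $\bar z$ be the value of $z_{N-1}$ for $s=s_-$. Then $z_i\le\bar z$ for all $i$ and all $s\ge s_-$. By Proposition 4.1(iii), Lemma 3.1 and (4.5), on $[\bar z,t_i)$ we have
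$$c_i(w_i-f_{i+1})=c_id_i\ge\sigma_i\ge\delta_i(f_N-\theta).$$
The right-hand side is smallest for $s=s_-$. By (4.3), we can choose $b>\bar z$ so that $t_i=b$ implies $A_i\ge g_i$.

On the resulting box, $f_i=f_N$ on $[b,\infty)$, while $f_N$ and $\gamma$ are affine in $s$. We have $\mathcal R_iF_i=\sigma_i-q_i$. Hence (4.5), (4.6) and Lemma 3.1 show, by downward induction, that $\sigma_i$, $q_i$, $f_i$ and $\mathcal R_iF_i$ depend continuously on $(t,s)$ in $L^1(0,b)$. So $A_i$, $F_i(0)$ and $\mathcal JF_i(0)$ are continuous. The same is true of $\mathcal B_iF_i$, which does not involve $f_i(0)$. □

**5. Main results and description of the solution.** We select the parameters with the Poincaré–Miranda theorem [10]. It states that a continuous map $\Psi:\prod_{i=1}^n[a_i,b_i]\to\mathbb R^n$ has a zero if, for every $i$, $\Psi_i\le0$ on the face $x_i=a_i$ and $\Psi_i\ge0$ on the face $x_i=b_i$.

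5.1. *The case: $N$ speeds, paid for also when idle.*

THEOREM 5.1. *Assume* (H1)–(H3) *and $r_i^0=r_i$ for all $i$. There are parameters $(t,s)$ for which the functions (4.7) solve (3.1), with*
$$m_i\le z_i<M_i,\qquad z_1\le\dots\le z_{N-1}.$$
*The hysteretic policy with thresholds $(m_i,M_i)$ is optimal among all policies, from every initial state. If $\beta=0$, the minimal average cost is $\gamma$. If $\beta>0$, then*
$$v_i=\frac\gamma\beta+V_i-\kappa_i,\qquad v_i'=\min(f_1,\dots,f_i),$$
*and each $v_i-v_{i+1}$ is nondecreasing.*

PROOF. *Step* 1. Take $[s_-,s_+]=[0,\theta]$ in Lemma 4.1, and put $e_i=\min(f_i(0),\theta_1)$. If $M_i>0$, then $f_i(0)=\mathcal B_iF_i/c_i$. If $M_i=0$, then $\mathcal B_iF_i/c_i\ge f_i(0)\ge\theta_1$ by Proposition 4.1(i). In both cases $e_i=\min(\mathcal B_iF_i/c_i,\theta_1)$, so $e_i$ is continuous in $(t,s)$. Define
$$\Psi_i=\max\Big(A_i-g_i,\ \min_{j\le i}e_j-e_{i+1}\Big)\quad(i<N),\qquad\Psi_N=\min_{j\le N}e_j. \tag{5.1}$$

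For $i<N$, Lemma 4.1 gives $\Psi_i\le0$ when $t_i=0$, and $\Psi_i\ge0$ when $t_i=b$. When $s=0$, we have $\Psi_N\le e_N=0$. When $s=\theta$, all the $z_i$ vanish, so $f_1\ge\dots\ge f_N\ge\theta$ and $\Psi_N>0$. Thus $\Psi$ has a zero, which we now fix.

*Step* 2. The inequalities $\Psi_i\le0$, $i<N$, show that $e_1$ is the smallest of the $e_j$. Hence $e_1=\Psi_N=0$. Since $\theta_1>0$, we obtain
$$f_i(0)\ge0,\qquad w_i(0)=0,\qquad A_i\le g_i,\qquad A_i<g_i\ \Rightarrow\ f_{i+1}(0)=0. \tag{5.2}$$
If $m_i>0$, Proposition 4.2 gives $f_{i+1}(0)>0$, so $A_i=g_i$.

Suppose that $M_i=z_i$. Then $A_i=0$ by Lemma 4.1, so $f_{i+1}(0)=0$ and $z_i>0$. Now $q_i\le0$ and $q_i(0)<0$, so Lemma 3.1 gives $f_i(0)<f_{i+1}(0)=0$. This contradicts (5.2). Hence $z_i<M_i$, and the thresholds satisfy Definition 2.1.

*Step* 3. Since $w_i(0)=0$, we have $\mathcal B_iV_i=\mathcal R_iV_i(0)$. By (4.8), (5.2) and Proposition 4.2, the three terms of (3.1) are nonnegative. The first vanishes for $m_{i-1}\le x<M_i$, the second for $x\ge M_i$, and the third for $x\le m_{i-1}$. Both parts of Proposition 3.1 apply, which proves optimality and identifies the value. The last assertion follows from (4.8). □

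REMARK 5.1. For $\beta>0$ and $h(x)=h_0x$, assumption (H2) reads $\beta\theta<h_0$. It only excludes speeds that are not worth acquiring. Indeed, suppose that $n$ is the first index with $\beta\theta_n\ge h_0$, and start in a regime $i\le n$. Replace $I$ by $I\wedge n$, and put $D=\int_0^\infty e^{-\beta t}(c_{I_t}-c_{I_t\wedge n})dt$. The holding cost increases by at most $h_0D/\beta$, while the other costs decrease by at least $\theta_nD$. So the problem reduces to the first $n$ speeds. It is then trivial if $n=1$, and satisfies (H2) otherwise.

5.2. *The case: two speeds and separate idle costs.* The next result includes the case where an empty system costs the same in both regimes.

THEOREM 5.2. *Assume* (H1)–(H3), *$N=2$, $\beta=0$ and $r_1^0\le r_2^0$. Then a hysteretic policy minimizes the average cost among all policies. It either always uses the speed $c_2$, or has thresholds $0\le m<M<\infty$.*

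PROOF. We have $\mathcal B_2F_2=c_2s+r_2^0-r_2$, which vanishes at some $s_-$. For $s\ge\theta$ we have $f_1\ge f_2$, so $\mathcal B_1F_1\ge c_1s+r_1^0-r_1$. Both boundary terms are therefore positive at some large $s_+$, whatever $t_1$ is. Lemma 4.1 and the Poincaré–Miranda theorem give parameters with
$$A_1=g_1,\qquad\min(\mathcal B_1F_1,\mathcal B_2F_2)=0.$$
Let $m=\max(m_1,0)$ and $M=M_1$. By Proposition 4.2, $F_2-F_1$ is nondecreasing on $[0,m]$ and equals $g_1$ at $m$. It is nonincreasing afterward and vanishes on $[M,\infty)$. In particular, $m<M$.

For the lower bound, we use the pair $(F_1,U)$, where $U=\max(F_1,F_2)$. Clearly $0\le U-F_1\le g_1$. The set $\{F_2<F_1\}$ is an interval $[0,a)$ with $0\le a\le m$. On $[a,\infty)$ we have $\mathcal R_2U=\mathcal R_2F_2=0$. On $[0,a)$ we have $U=F_1$ and $f_1\le f_2<\theta$. As $U\ge F_1$ everywhere, it follows that on $[0,a)$
$$\mathcal R_2U\ge\mathcal R_2F_1=\mathcal R_1F_1+\delta_1(\theta-f_1)\ge0 .$$
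Choose $j$ with $U(0)=F_j(0)$. Since $r_2^0\ge r_j^0$, we get $\mathcal B_2U\ge\mathcal B_2F_j\ge\mathcal B_jF_j\ge0$. By Proposition 3.1(i), every policy costs at least $\gamma$.

For the upper bound, apply Proposition 3.1(ii) to $(F_1,F_2)$. If $\mathcal B_2F_2=0$, always using $c_2$ costs at most $\gamma$. If $\mathcal B_1F_1=0$, so does the policy $(m,M)$: it never idles in regime 2, and after time zero it moves down exactly at $m$. □

5.3. *The case: the queue length is observed.* Customers now arrive at Poisson rate $\lambda$ in i.i.d. batches of size $B\ge1$. They are served one at a time, without interruption. A service in regime $i\in\{1,2\}$ takes an independent time $S_i$ with mean $\bar S_i$. The holding cost is $h_0>0$ per customer and unit of time. The running, idle and switching costs are as in Section 2.

A *step* is a service if the system is nonempty, and a wait for the next batch otherwise. The regime is chosen before each step, on the basis of the past. We use the usual semi-Markov criterion $\limsup_n\mathbb E[C_n]/\mathbb E[T_n]$, where $C_n$ and $T_n$ are the cost and duration of the first $n$ steps. Hysteretic policies are defined as before, with the queue length at the start of a step in place of $X$.

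THEOREM 5.3. *Suppose that $B$, $S_1$ and $S_2$ have finite second moments, and that*
$$0<\bar S_2<\bar S_1,\qquad\lambda\mathbb E[B]\bar S_2<1,\qquad r_1^0\le r_2^0 .$$
*Then a hysteretic policy minimizes the average cost among all policies. It either always uses regime 2, or has integer thresholds $0\le m<M<\infty$.*

The proof is in Appendix B. Identity (3.2) is not available in this model, and Jensen's inequality replaces it.

REMARK 5.2. Theorem 5.3 fails if switching takes time. Take $B=2$, $S_1=3$, $S_2=1$, $h_0=1$, $r_2=3$ and $g_1^+=1/2$, with all other costs zero. Let an upward move take one unit of time, and let $\lambda\downarrow0$.

Under any hysteretic policy, the server is occupied for a fraction at most $8\lambda$ of the time. So all but a fraction $O(\lambda)$ of the batches find it free and are followed by no arrival for 8 units of time. If the server is waiting in regime 2, the policy never moves down, and such a batch costs $5+4$. If it is waiting in regime 1, the batch costs at least $\min(6+3,\,2+5+3)$. The average cost is therefore at least $(9-O(\lambda))\lambda$, uniformly in the thresholds.

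Now use regime 1 only to serve a lone customer, and move back up as soon as that service ends. By the renewal reward theorem and dominated convergence, this policy costs $(5+3+\frac12+o(1))\lambda$, which is smaller.

The results are collected in the following table.

| | Theorem 5.1 | Theorem 5.2 | Theorem 5.3 |
|---|---|---|---|
| Observed state | workload | workload | queue length |
| Regimes | $N$ speeds | two speeds | two service laws |
| Holding cost | (H2) | (H2) | linear |
| Idle costs | $r_i^0=r_i$ | $r_1^0\le r_2^0$ | $r_1^0\le r_2^0$ |
| Criterion | average or discounted | average | average |

5.4. *Computational aspects.* Let $W_i$ be the scale function of regime $i$ (see [11]). Its Laplace transform, for large $a$, is $1/(c_ia-\lambda(1-\mathbb E[e^{-aY}])-\beta)$. Solving the Volterra equation for $d_i$ gives
$$F_i(x)=F_{i+1}(x)-\int_x^{M_i}W_i(u-x)\,\sigma_i(u)\,du,\qquad x\le M_i .$$
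So the $F_i$ follow from (4.2) by successive integrations. The control problem of Theorem 5.1 then reduces to the $N$ scalar equations $\Psi=0$ of (5.1). By the proof of that theorem, any solution yields an optimal policy.

## APPENDIX A: PROOF OF PROPOSITION 3.1

Let $V_1,\dots,V_N\in\mathcal E$ and $u_j=V_j-\kappa_j$. Put $\Gamma_j(x)=\mathcal R_jV_j(x)$ for $x>0$, and $\Gamma_j(0)=\mathcal B_jV_j$. Let $\Delta_n$ be the cost of the $n$th move plus the change it causes in $u_I(X)$. This is the second term of (3.1) for an upward move, and the third for a downward move.

Between arrivals and moves, $X$ is piecewise linear, so the ordinary chain rule applies to $e^{-\beta t}u_{I_t}(X_t)$. The compensated sum of the jumps due to arrivals is a martingale, since $X_t\le x+J_t$ and $\mathbb E[J_t^{p+1}]=O(1+t^{p+1})$. For the policies considered in (i) and (ii), we obtain
$$\begin{aligned}\mathbb E[C_T]={}&\gamma\int_0^Te^{-\beta t}dt+u_i(x)-e^{-\beta T}\mathbb E[u_{I_T}(X_T)]\\&+\mathbb E\int_0^Te^{-\beta t}\Gamma_{I_t}(X_t)\,dt+\mathbb E\sum_{\tau_n\le T}e^{-\beta\tau_n}\Delta_n .\end{aligned}\tag{A.1}$$
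If $\beta>0$, the terminal term tends to zero, which proves (i) and (ii). If $\beta=0$, assertion (ii) follows because the $u_j$ are bounded below.

It remains to prove (i) for $\beta=0$. To control the terminal term, we pass to functions of linear growth. Choose $a$ such that $V_j=F_N$ for all $j$ and $f_N\ge\theta$ on $[a,\infty)$. For $L>0$, set
$$\eta=\mathcal U\big((h-L)^+\big),\qquad H(x)=\int_0^x\eta(u)\,du,\qquad\varepsilon_L=c_N\eta(a).$$
The function $\eta$ is nonnegative and nondecreasing, and $\varepsilon_L\to0$ as $L\to\infty$. The function $f_N-\eta=s-\phi(0)+\mathcal U(h\wedge L)$ is bounded and nondecreasing. Since $c_N\eta-\mathcal JH=(h-L)^+\ge0$, we have
$$\mathcal B_j(V_j-H)\ge-\varepsilon_L,\qquad \mathcal R_j(V_j-H)\ge\mathcal R_jV_j-(c_N-c_j)\eta .$$
On $(0,a]$, the last expression is at least $-\varepsilon_L$. For $x\ge a$, (3.2) shows that it is at least
$$(c_N-c_j)(f_N-\eta-\theta)(x)\ge(c_N-c_j)(f_N-\eta-\theta)(a)\ge-\varepsilon_L .$$
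Applying (A.1) to the functions $V_j-H$ gives a constant $K_L$ such that
$$\mathbb E[C_T]\ge(\gamma-\varepsilon_L)T-K_L\big(1+\mathbb E[X_T]\big).$$

We may assume that the policy has finite average cost. Then $\mathbb E[h(X_{T_n})]$ is bounded along some sequence $T_n\to\infty$. Since $h$ tends to infinity, $X_{T_n}/T_n\to0$ in probability. This sequence is bounded in $L^2$, so it also converges in $L^1$. The average cost is thus at least $\gamma-\varepsilon_L$, and we let $L\to\infty$. □

## APPENDIX B: PROOF OF THEOREM 5.3

Let $\xi_i$ be the number of arrivals during a service in regime $i$, and let $\rho_i=\mathbb E[\xi_i]=\lambda\mathbb E[B]\bar S_i$. A service begun with $n$ customers has expected cost $h_0n\bar S_i+b_i$, for a constant $b_i\ge0$. For functions $F$ on the nonnegative integers, redefine
$$\begin{aligned}\mathcal R_iF(n)&=b_i+\bar S_i(h_0n-\gamma)+\mathbb E[F(n-1+\xi_i)]-F(n),\qquad n\ge1,\\\mathcal R_iF(0)&=(r_i^0-\gamma)/\lambda+\mathbb E[F(B)]-F(0).\end{aligned}$$
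Writing $f(n)=F(n)-F(n-1)$, we have
$$\mathbb E[F(n-1+\xi_i)]-F(n)=\sum_{j\ge1}\mathbb P[\xi_i>j]\,f(n+j)-\mathbb P[\xi_i=0]\,f(n). \tag{B.1}$$

*Step* 1: *Construction.* The coefficients in (B.1) sum to $\rho_i-1$. Hence there is a quadratic $F_2$ with $\mathcal R_2F_2(n)=0$ for $n\ge1$. It satisfies
$$f_2(n)=\frac{\bar S_2(h_0n-\gamma)+K_0}{1-\rho_2},\qquad\sigma(n):=\mathcal R_1F_2(n)=\frac{\bar S_1-\bar S_2}{1-\rho_2}(h_0n-\gamma)+K_1,$$
where $K_0$ and $K_1$ depend on neither $n$ nor $\gamma$.

Put $c=\mathbb P[\xi_1=0]>0$ and $a_j=\mathbb P[\xi_1>j]$. For $t\ge0$ and $n\ge1$, set
$$q(n)=\min\big((t+1-n)^+,1\big)\,\sigma^+(n)-\sigma^-(n).$$
Let $d$ be the finitely supported solution of
$$c\,d(n)=q(n)+\sum_{j\ge1}a_jd(n+j),\qquad n\ge1. \tag{B.2}$$
Define $u(n)=-\sum_{j>n}d(j)$, $F_1=F_2+u$ and $A=\sum_nd^+(n)$. By (B.1), $\mathcal R_1F_1=\sigma-q\ge0$ for $n\ge1$.

*Step* 2: *Choice of parameters.* The quantities $A$ and $\mathcal R_iF_i(0)$ are continuous in $(t,\gamma)$. The number $\mathcal R_2F_2(0)$ is affine and strictly decreasing in $\gamma$, so it vanishes at some $\gamma_+$. For a sufficiently negative $\gamma_-<\gamma_+$, the functions $f_2$, $\sigma$ and $d$ are nonnegative for all $t$, and both $\mathcal R_iF_i(0)$ are positive.

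For $t=0$, we have $A=0$. Also, $d(n)\ge\sigma(n)$ whenever $\sigma(n)\ge0$ and $n\le t$. Hence $A\to\infty$ as $t\to\infty$, uniformly in $\gamma\in[\gamma_-,\gamma_+]$. The Poincaré–Miranda theorem gives $(t,\gamma)$ with
$$A=g_1,\qquad\min\big(\mathcal R_1F_1(0),\mathcal R_2F_2(0)\big)=0 .$$

*Step* 3: *Shape of $u$.* Let $M$ be the largest $n$ with $q(n)>0$, which exists since $A>0$. Then $d(M)>0$, $u(n)=0$ for $n\ge M$, and $\mathcal R_1F_1(n)=0$ for $1\le n<M$. Let $m<M$ be the largest $n$ with $d(n)<0$, and let $m=0$ if there is none. Then $u$ is nondecreasing from $m$ on, and $u(m)=-g_1$.

If $m\ge1$, then $q(m)<0$ by (B.2), so $q=\sigma$ on $\{1,\dots,m\}$. We claim that $d(1)\le\dots\le d(m)$. Let $2\le n\le m$, and suppose that $d(j)\ge d(n)$ for all $j\ge n$, as is the case for $n=m$. Subtracting two instances of (B.2) gives
$$c\big(d(n-1)-d(n)\big)=\sigma(n-1)-\sigma(n)+\sum_{j\ge1}(a_{j+1}-a_j)\big(d(n+j)-d(n)\big)\le0 .$$
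The claim follows by downward induction. In all cases, $u\ge-g_1$, and $u^+(n)=u(n\wedge m)^+$ is convex and nonincreasing.

*Step* 4: *The variational inequalities.* Put $V_1=F_1$ and $V_2=\max(F_1,F_2)=F_2+u^+$. Then $0\le V_2-V_1\le g_1$. Since $\rho_2<1$, Jensen's inequality gives
$$\mathcal R_2V_2(n)=\mathbb E[u^+(n-1+\xi_2)]-u^+(n)\ge0,\qquad n\ge1.$$
Choosing $j$ with $V_2(0)=F_j(0)$, we also get $\mathcal R_2V_2(0)\ge\mathcal R_jF_j(0)\ge0$. Thus $\mathcal R_iV_i\ge0$ everywhere, for $i=1,2$.

*Step* 5: *Upper bound.* If $\mathcal R_2F_2(0)=0$, always use regime 2. Otherwise $\mathcal R_1F_1(0)=0$, and we use the policy $(m,M)$. Each step in regime $i$ then starts where $\mathcal R_iF_i=0$. After the initial decision, upward moves occur where $F_2=F_1$. Downward moves occur exactly at $m$, where $F_2=F_1+g_1$, because the queue falls by at most one per step. Since the $F_i$ are bounded below, summing over steps gives $\mathbb E[C_n]\le\gamma\mathbb E[T_n]+O(1)$.

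*Step* 6: *Lower bound.* Fix $n_0>M$ with $f_2(n_0)\ge0$ and $h_0n_0\ge\gamma$. For an integer $L\ge n_0$, let $V_i^L$ equal $V_i$ up to $L$ and be affine with slope $f_2(L)$ afterward. The difference $V_2-V_1$ is unchanged. For $n\ge n_0$, (B.1) gives
$$\mathcal R_iV_i^L(n)\ge\bar S_i(h_0n-\gamma)+(\rho_i-1)f_2(n\wedge L)\ge\bar S_2(h_0n-\gamma)-(1-\rho_2)f_2(n)=-K_0 .$$
For each fixed $n$, we have $\mathcal R_iV_i^L(n)\to\mathcal R_iV_i(n)\ge0$ as $L\to\infty$. Given $\varepsilon>0$, we can therefore choose $L$ so that $\mathcal R_iV_i^L(n)\ge-\varepsilon(1+n)$ for all $n$ and $i$.

Let $Q_j$ be the queue length after $j$ steps of an arbitrary policy. Summing over steps gives a constant $K_L$ such that
$$\mathbb E[C_n]\ge\gamma\mathbb E[T_n]-K_L\big(1+\mathbb E[Q_n]\big)-\varepsilon\sum_{j<n}\big(1+\mathbb E[Q_j]\big).$$
The ratio $\mathbb E[T_n]/n$ lies between two positive constants, and $\mathbb E[C_n]\ge h_0\bar S_2\sum_{j<n}\mathbb E[Q_j]$. If the policy has finite average cost, it follows that $\sum_{j<n}\mathbb E[Q_j]=O(n)$, so $\mathbb E[Q_n]$ is bounded along a subsequence. Divide by $\mathbb E[T_n]$, pass to the limit along this subsequence, and let $\varepsilon\downarrow0$. The average cost is at least $\gamma$. □
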